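\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hs}{{*}}

\begin{document}

\title{Curvature couplings of the displacement field: ghost-free gauge theories beyond the disformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghost-free extensions of the Einstein-Maxwell theory are usually built from Horndeski's interaction and disformal transformations involving the field strength. In this letter, we instead couple the curvature and the geometry of matter to the displacement tensor. Integrating out this tensor gives Lagrangians that are nonlinear in the Riemann curvature, and the disformal class is recovered as a limit. A Hamiltonian analysis on general backgrounds shows that no additional degree of freedom appears. This holds for any compact gauge group and in the presence of charged matter, where no dual potential is available. As an application, we complete every coupling of the Weyl tensor to two field strengths, including the parity-odd ones that the disformal class cannot produce. In particular, every four-derivative Einstein-Maxwell effective theory has a completion with four degrees of freedom and a locally well-posed initial value problem at weak coupling.
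\end{abstract}

\maketitle

\section{Introduction}

A gauge field can couple to curvature in many ways, but most of these interactions raise the order of the field equations and introduce Ostrogradski modes. The classic exception is Horndeski's term $R_{\mu\nu\rho\sigma}\tilde F^{\mu\nu}\tilde F^{\rho\sigma}$ \cite{Horndeski}, which preserves parity and also has a Yang-Mills version \cite{Davydov}. G\"umr\"uk\c{c}\"uo\u{g}lu and Namba \cite{GN} went beyond second-order equations by coupling matter to a second metric,
\begin{equation}
\bar g_{\mu\nu}=C\,g_{\mu\nu}+D\,F_{\mu\rho}g^{\rho\sigma}F_{\sigma\nu}\,,
\label{eq:GN}
\end{equation}
where $C$ and $D$ depend on the invariants of $F$. If this relation is invertible, the high derivatives in the Jordan frame carry no new mode. Including the dual tensor does not enlarge the parity-even relation \cite{DFN}, and its singular cases are studied in Refs.~\cite{CN,Gorji}. Lagrangians linear in the curvature and quadratic in $\nabla F$ have since been classified \cite{CLN,CN}. Those among them that are known to be ghost-free are images under \eqref{eq:GN} of Horndeski's theory with a nonlinear electrodynamics term. We refer to these as the disformal class.

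Dualization offers a second route. Applied to scalar Horndeski interactions, it gives two-form theories that are nonlinear in the curvature \cite{Yoshida}. Resummed Lagrangians for a vector field arise in the same way \cite{Cano}, and related couplings are known for massive two-forms \cite{HT,Aoki,Horii}. In this approach, the health of a theory is inherited from its dual. The argument does not apply to a non-Abelian field, or to an unbroken $U(1)$ with dynamical charges, since neither admits a dual potential.

There is also a gap at the lowest order of effective field theory. The operator $R_{\mu\nu\rho\sigma}F^{\mu\nu}\tilde F^{\rho\sigma}$ cannot be removed by field redefinitions, and its equations are of higher order. It is the one four-derivative term excluded from the well-posedness theorem of Davies and Reall \cite{DR}.

In this letter we address both problems. We take the first-order action familiar from dualization, and extend it to non-Abelian fields, charged matter and a second geometry. We then show that a shift of the connection by the extrinsic curvature removes all high time derivatives, without any use of duality. The resulting theories realize arbitrary parity-even and parity-odd couplings to the Weyl tensor. To our knowledge, these are the first completions of the parity-odd coupling that are shown to be ghost-free with charged matter or a non-Abelian group.

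\section{A second field strength}

We work in four dimensions with signature $(-,+,+,+)$. Let $G$ be a compact connected group of dimension $n_G$, with $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. Matter consists of $n_\Phi$ real scalars with $\cD_\mu\Phi=\partial_\mu\Phi+A^a_\mu t_a\Phi$. Gauge couplings are absorbed in the generators, and Lie algebra indices are contracted with the invariant metric $\delta_{ab}$. For two-forms we write
\begin{equation}
X\cdot Y=X_{\mu\nu}Y^{\mu\nu}\,,\qquad (\cR X)_{\mu\nu}=R_{\mu\nu\rho\sigma}X^{\rho\sigma}\,,
\end{equation}
and define $\cW$ in the same way from the Weyl tensor. The Hodge dual $\hs X=\tilde X$ is a symmetric operator, satisfies $\hs^2=-1$ and commutes with $\cW$.

Following Pleba\'nski \cite{Plebanski}, we treat the displacement tensor $P_a^{\mu\nu}$ as an independent field. The theories we propose are
\begin{align}
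S=\int d^4x\sqrt{-g}\,\Big[&\frac{M^2}{2}R-\frac12P_a\cdot F^a+\frac14\gamma^{ab}P_a\cdot\cR P_b
\nonumber\\
&+U(g,P,\Phi,\cD\Phi)\Big]\,.
\label{eq:action}
\end{align}
Here $\gamma^{ab}(\Phi)$ is any symmetric, gauge-covariant matrix, and $U$ is any smooth gauge-invariant scalar function of its arguments. Parity is not assumed. A standard weak-field limit is obtained for
\begin{equation}
U=\frac14P\cdot(1-\tau\hs)^{-1}P-\frac12\cD_\mu\Phi\,\cD^\mu\Phi-V(\Phi)+\dots\,,
\label{eq:U}
\end{equation}
where $\tau_{ab}$ is a constant, real, symmetric and invariant matrix, and $V=\mathcal{O}(\Phi^2)$. The dots denote terms of at least third order in $P$, $\Phi$ and $\cD\Phi$.

Our main result is that \emph{the action \eqref{eq:action} propagates $2+2n_G+n_\Phi$ degrees of freedom wherever the Hessian \eqref{eq:hessian} below is invertible. For $U$ of the form \eqref{eq:U}, this includes all sufficiently weak fields.} The number is that of the minimally coupled theory.

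The field equations indicate why this is possible. Varying $A$ and $P$ gives
\begin{align}
\cD_\mu P_a^{\mu\nu}&=-J_a^\nu\,,\qquad J_a^\nu\equiv\frac{\partial U}{\partial A^a_\nu}\,,
\label{eq:Aeq}\\
F^a&=\gamma^{ab}\cR P_b+2\,\frac{\partial U}{\partial P_a}\,.
\label{eq:Peq}
\end{align}
Second derivatives of $P$ occur only in the metric equation, through $\nabla_\nu\nabla_\rho(\gamma^{ab}P_a^{\mu\nu}P_b^{\rho\sigma})$. When both derivatives fall on the same $P$, one of them is contracted with it. After commuting them if necessary, we can use \eqref{eq:Aeq} to replace this term by a derivative of the current. The system is then of second order in $g$ and $\Phi$, and of first order in $A$ and $P$. Equation~\eqref{eq:Aeq} thus takes over the role of the Bianchi identity in Horndeski's theory, even though it has a source.

The disformal class is a limit of \eqref{eq:action}. In the Einstein frame, any of its members with scalar matter is described by $M^2R/2$ plus
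\begin{equation}
L_0(F)=L(g,F,\Phi,\cD\Phi)+\frac{\gamma_H}{4}\,\hs F\cdot\cR\,\hs F\,,
\end{equation}
where $L$ includes the matter coupled to \eqref{eq:GN}. We set $P=-\kappa\,\hs Z$ and $\gamma=\gamma_H/\kappa^2$, and choose $U=L(g,Z,\Phi,\cD\Phi)-\kappa\,Z\cdot\hs Z/4$. Up to a total derivative, the Lagrangian in \eqref{eq:action} becomes
\begin{equation}
\frac{M^2}{2}R+L_0(Z)-\frac{\kappa}{4}\,(Z-F)\cdot\hs(Z-F)\,.
\end{equation}
The algebraic equation for $Z$ gives $Z=F+\mathcal{O}(1/\kappa)$. Each theory in the class is therefore the endpoint $\kappa\to\infty$ of a family of the form \eqref{eq:action}.

The relation between the two geometries can be extended as well. For $G=U(1)$, we define
\begin{equation}
\bar g_{\mu\nu}=C\,g_{\mu\nu}+D\,P_{\mu\rho}g^{\rho\sigma}P_{\sigma\nu}\,,
\label{eq:newmetric}
\end{equation}
with $C$ and $D$ functions of the invariants of $P$ and $C(0)=1$. Minimal coupling to $\bar g$ simply adds $\sqrt{\bar g/g}\,\mathcal{L}_{\rm m}(\bar g,\Phi,\cD\Phi)$ to $U$, so it is covered by our result. The relation \eqref{eq:newmetric} contains no derivatives and is invertible near $P=0$, so a Jordan frame exists there. For test matter and a quadratic $U$, Eq.~\eqref{eq:Peq} yields
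\begin{equation}
P=\left[(1-\tau\hs)^{-1}+\gamma\cR\right]^{-1}F\,.
\label{eq:Psol}
\end{equation}
Unlike \eqref{eq:GN}, the geometry followed by matter now depends on the Riemann tensor to all orders.

\section{Counting the degrees of freedom}

We now prove the result, with no symmetry assumption and no gauge fixing. Boundary terms are dropped throughout. Let $N$, $N^i$ and $h_{ij}$ be the lapse, shift and spatial metric, and let $n^\mu$ be the unit normal. We define
\begin{equation}
\partial_\perp=\partial_t-\pounds_{\vec N}\,,\quad
\lambda=A_0-N^iA_i\,,\quad
\cD_\perp=\partial_\perp+\lambda\,,
\end{equation}
where $\lambda$ acts in the appropriate representation. Then
\begin{gather}
K_{ij}=\frac{\partial_\perp h_{ij}}{2N}\,,\qquad
v\equiv n^\mu\cD_\mu\Phi=\frac{\cD_\perp\Phi}{N}\,,
\nonumber\\
Nn^\mu F_{\mu i}=\partial_\perp A_i-\cD_i\lambda\,.
\end{gather}
In this section, $\nabla_i$ and $\cD_i$ are the covariant derivatives on the slice. We split the displacement tensor into spatial parts,
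\begin{equation}
P_a^{\mu\nu}=e_a^\mu n^\nu-e_a^\nu n^\mu+p_a^{\mu\nu}\,,
\end{equation}
so that
\begin{equation}
-\frac12P_a\cdot F^a=e_a^i\,n^\mu F^a_{\mu i}-\frac12p_a^{ij}F^a_{ij}\,.
\label{eq:PF}
\end{equation}
The projections of the Riemann tensor are
\begin{align}
R_{ijkl}&={}^{(3)}\!R_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk}\,,
\nonumber\\
R_{ijk\nu}n^\nu&=\nabla_iK_{jk}-\nabla_jK_{ik}\,,
\nonumber\\
R_{i\mu j\nu}n^\mu n^\nu&=K_{ik}K^k{}_j+\frac{\nabla_i\nabla_jN-\partial_\perp K_{ij}}{N}\,.
\end{align}
With $Q^{ij}\equiv\gamma^{ab}e_a^ie_b^j$, they give
\begin{widetext}
\begin{equation}
\frac14\gamma^{ab}P_a\cdot\cR P_b
=Q^{ij}\left(K_{ik}K^k{}_j+\frac{\nabla_i\nabla_jN-\partial_\perp K_{ij}}{N}\right)
+2\gamma^{ab}p_a^{ij}e_b^k\,\nabla_iK_{jk}
+\frac14\gamma^{ab}p_a^{ij}p_b^{kl}\left({}^{(3)}\!R_{ijkl}+2K_{ik}K_{jl}\right).
\label{eq:RPP}
\end{equation}
\end{widetext}

Two terms prevent an ordinary Legendre transformation: the one with $\partial_\perp K_{ij}$ and the one with $\nabla_iK_{jk}$. Both are removed by the single redefinition
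\begin{equation}
A^a_i=\hat A^a_i+w^a_i\,,\qquad w^a_i\equiv2\gamma^{ab}K_{ij}e_b^j\,,
\label{eq:shift}
\end{equation}
at fixed $\lambda$, metric, $P$ and $\Phi$. Since $w$ does not contain the connection, this map and its inverse are both local. The solutions in the two sets of variables are therefore in one-to-one correspondence. With hats denoting quantities built from $\hat A$, we have
\begin{align}
Nn^\mu F_{\mu i}&=\partial_\perp\hat A_i-\hat\cD_i\lambda+\cD_\perp w_i\,,
\nonumber\\
F_{ij}&=\hat F_{ij}+\hat\cD_iw_j-\hat\cD_jw_i+[w_i,w_j]\,.
\end{align}
The derivatives of $w$ in \eqref{eq:PF} combine with the two unwanted terms in \eqref{eq:RPP}. The Leibniz rule and the gauge invariance of $Q^{ij}$ give
\begin{align}
&e_a^i\cD_\perp w^a_i-Q^{ij}\partial_\perp K_{ij}
\nonumber\\
&\qquad=\partial_\perp(Q^{ij}K_{ij})+K_{ij}e_a^ie_b^j\,\cD_\perp\gamma^{ab}\,,
\label{eq:id1}\\
&-p_a^{ij}\hat\cD_iw^a_j+2\gamma^{ab}p_a^{ij}e_b^k\,\nabla_iK_{jk}
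\nonumber\\
&\qquad=-2p_a^{ij}K_{jk}\,\hat\cD_i(\gamma^{ab}e_b^k)\,.
\label{eq:id2}
\end{align}
We integrate the first term on the right of \eqref{eq:id1} by parts, using $\partial_\perp\sqrt h=N\sqrt h\,K$. We also move the two derivatives of the lapse in \eqref{eq:RPP} onto $Q^{ij}$. The action becomes
\begin{equation}
S=\int dt\,d^3x\sqrt h\left[e_a^i\left(\partial_\perp\hat A^a_i-\hat\cD_i\lambda^a\right)+N\mathscr{L}\right],
\label{eq:reduced}
\end{equation}
with
\begin{widetext}
\begin{align}
\mathscr{L}={}&\frac{M^2}{2}\left({}^{(3)}\!R+K_{ij}K^{ij}-K^2\right)+\nabla_i\nabla_jQ^{ij}
+Q^{ij}\left(K_{ik}K^k{}_j-KK_{ij}\right)
+K_{ij}e_a^ie_b^j\,\frac{\partial\gamma^{ab}}{\partial\Phi^I}\,v^I
\nonumber\\
&+\frac14\gamma^{ab}p_a^{ij}p_b^{kl}\left({}^{(3)}\!R_{ijkl}+2K_{ik}K_{jl}\right)
-p_a^{ij}\left[\frac12\hat F^a_{ij}+\frac12[w_i,w_j]^a+2K_{jk}\hat\cD_i(\gamma^{ab}e_b^k)\right]+U\,.
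\label{eq:L}
\end{align}
\end{widetext}
By covariance, $U$ is a function of $h_{ij}$, $e$, $p$, $\Phi$, $v$ and $\cD_i\Phi=\hat\cD_i\Phi+w^a_it_a\Phi$.

Charges and non-Abelian interactions are harmless because they involve the connection without derivatives. They contribute only the terms $w^a_it_a\Phi$ and $[w_i,w_j]$, which are algebraic in $K_{ij}$. As a result, $\mathscr{L}$ contains no time or space derivative of the variables
\begin{equation}
u=(K_{ij},\,v^I,\,p_a^{ij})\,,
\end{equation}
and it depends on $N$, $N^i$ and $\lambda$ only through $K_{ij}$ and $v$. The Legendre transformation is thus pointwise, and it is regular when
\begin{equation}
\det\frac{\partial^2\mathscr{L}}{\partial u\,\partial u}\neq0\,.
\label{eq:hessian}
\end{equation}
For the choice \eqref{eq:U}, this matrix is block diagonal at the Minkowski vacuum $P=\Phi=0$. Its blocks are the DeWitt metric for $K_{ij}$, the identity for $v$, and a positive multiple of $(1+\tau^2)^{-1}$ for $p$. By continuity, \eqref{eq:hessian} holds whenever the fields and the derivatives appearing in \eqref{eq:L} are sufficiently small.

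We now make $K_{ij}$ and $v$ independent by adding $\pi^{ij}(\partial_\perp h_{ij}-2NK_{ij})+\varpi_I(\cD_\perp\Phi^I-Nv^I)$ to the Lagrangian density. All of $u$ then enters only through $-N\cH$, where
\begin{equation}
\cH=2\pi^{ij}K_{ij}+\varpi_Iv^I-\sqrt h\,\mathscr{L}\,.
\end{equation}
By \eqref{eq:hessian}, the equations $\partial\cH/\partial u=0$ determine $u$ locally, and the solution is independent of $N$, $N^i$ and $\lambda$. Substituting it and defining $\Pi_a^i=\sqrt h\,e_a^i$, we obtain
\begin{align}
S=\int dt\,d^3x\,\Big(&\pi^{ij}\dot h_{ij}+\Pi_a^i\dot{\hat A}^a_i+\varpi_I\dot\Phi^I
\nonumber\\
&-N\cH-N^i\cH_i-\lambda^a\cG_a\Big)\,.
\label{eq:canonical}
\end{align}
Here $\cG_a=-\hat\cD_i\Pi_a^i-\varpi\,t_a\Phi$ generates gauge transformations, and $\cH_i$ generates spatial Lie derivatives of the canonical variables. Since $\cH$ is a gauge-invariant scalar density, all Poisson brackets involving $\cG_a$ or $\cH_i$ close on the constraints.

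The remaining bracket follows from covariance. Consider a diffeomorphism along $\epsilon\,n^\mu$, combined with the gauge transformation that makes $\delta A_\mu=\epsilon\,n^\nu F_{\nu\mu}$. The multipliers change by
\begin{gather}
\delta N=\partial_\perp\epsilon\,,\qquad
\delta N^i=h^{ij}(\epsilon\,\partial_jN-N\partial_j\epsilon)\,,
\nonumber\\
\delta\lambda=-A_i\,\delta N^i\,.
\end{gather}
Let Hamilton's equations hold for arbitrary $N$, $N^i$ and $\lambda$, without imposing the constraints. All equations of \eqref{eq:reduced} other than those of the multipliers are then satisfied. Invariance of the action therefore reduces to
\begin{equation}
\int dt\,d^3x\left(\cH\,\delta N+\cH_i\,\delta N^i+\cG_a\,\delta\lambda^a\right)=0
\end{equation}
for every $\epsilon$ of compact support. This is a local identity for $\partial_\perp\cH$, in which Hamilton's equations serve only to eliminate time derivatives. Writing $\cH[f]=\int d^3x\,f\cH$, it reads
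\begin{align}
\{\cH[f],\cH[N]\}=\int d^3x\,&(f\partial_iN-N\partial_if)
\nonumber\\
&\times h^{ij}\left(\cH_j-A^a_j\cG_a\right),
\end{align}
where $A=\hat A+w$ is now a function on phase space.

All $4+n_G$ constraints are thus first class, and no further constraint arises. The phase space of \eqref{eq:canonical} has dimension $12+6n_G+2n_\Phi$ per point, which leaves
\begin{equation}
(6+3n_G+n_\Phi)-(4+n_G)=2+2n_G+n_\Phi
\end{equation}
degrees of freedom, as claimed. For \eqref{eq:U}, the $\gamma$ term starts at cubic order about the vacuum. The quadratic action is then that of the minimally coupled theory, and all of these modes have positive kinetic energy.

The same steps apply to Dirac fields minimally coupled to $g$ and $A$. We take the tetrad in the time gauge and rescale the spinors by $h^{1/4}$. Only the totally antisymmetric part of the spin connection enters the Dirac Lagrangian, so $K_{ij}$ drops out of it, while $A_i$ appears linearly and undifferentiated. The shift \eqref{eq:shift} therefore adds a term linear in $K_{ij}$ to $\mathscr{L}$, which does not affect \eqref{eq:hessian}. The spinor phase space and the three rotation constraints are those of the Einstein-Dirac theory \cite{NT}.

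\section{Parity-violating couplings}

As an example, we take $\gamma$ to be constant and keep only the terms displayed in \eqref{eq:U}. Substituting \eqref{eq:Psol} gives the gauge field Lagrangian in closed form,
\begin{equation}
L_A=-\frac14F\cdot\left[(1-\tau\hs)^{-1}+\gamma\cR\right]^{-1}F\,.
\label{eq:closed}
\end{equation}
This is nonlinear in the curvature and leads to fourth-order metric equations, whereas every member of the disformal class is linear in the curvature. Expanding, and dropping the total derivative $\tau_{ab}F^a\cdot\hs F^b/4$, we find
\begin{align}
L_A=&-\frac14F_a\cdot F^a+\frac14\,{\rm Re}\,c_{ab}\,F^a\cdot\cW F^b
\nonumber\\
&+\frac14\,{\rm Im}\,c_{ab}\,F^a\cdot\cW\,\hs F^b+\dots\,,
\label{eq:expansion}
\end{align}
where the dots are proportional to the Ricci tensor or at least quadratic in the curvature, and
\begin{equation}
c=(1-i\tau)\,\gamma\,(1-i\tau)\,.
\label{eq:c}
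\end{equation}
For a single $U(1)$, $c=\gamma(1-\tau^2)-2i\gamma\tau$, so the coupling is purely parity-odd at $\tau=\pm1$. If $\tau\to\infty$ with $\gamma\tau^2$ fixed, the term of order $\cR^k$ scales as $\tau^{1-k}$, and the series collapses to Horndeski's interaction.

In fact, \emph{every complex symmetric $G$-invariant matrix $c$ has the form \eqref{eq:c}}. An invariant symmetric matrix is a multiple of the identity on each simple factor, is arbitrary on the center, and has no mixed entries. It therefore suffices to treat an arbitrary complex symmetric block, with a simple factor corresponding to a block of size one. Takagi's factorization \cite{HJ} gives $c=\Omega^Td\,\Omega$, with $\Omega$ unitary and $d$ real and diagonal. We may multiply any row of $\Omega$ by $i$ if we also flip the sign of the corresponding entry of $d$.

One of these choices makes ${\rm Re}\,\Omega$ invertible. To see this, note that $\det{\rm Re}[{\rm diag}(e^{i\varphi_j})\,\Omega]$ is linear in each pair $(\cos\varphi_j,\sin\varphi_j)$. If it vanished for all $\varphi_j\in\{0,\pi/2\}$, it would vanish identically. However, for equal phases it is a nonzero multiple of $\det(1+e^{2i\varphi}\bar\Omega^{-1}\Omega)$, which is nonzero for generic $\varphi$.

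We can thus write $\Omega=X+iY$ with $X$ and $Y$ real and $X$ invertible. Unitarity implies $XY^T=YX^T$, so $\tau=-X^{-1}Y$ is symmetric and $\Omega=X(1-i\tau)$. Equation~\eqref{eq:c} follows with $\gamma=X^Td\,X$.

For a single photon without matter, this exhausts the effective theory at four derivatives. Up to field redefinitions and topological terms, that theory consists of three operators quartic in $F$ and the two couplings $R_{\mu\nu\rho\sigma}\tilde F^{\mu\nu}\tilde F^{\rho\sigma}$ and $R_{\mu\nu\rho\sigma}F^{\mu\nu}\tilde F^{\rho\sigma}$ \cite{DR}. We match the Weyl parts of the last two with $\gamma$ and $\tau$. The remaining Ricci terms are converted into quartic ones by a redefinition of the metric. Finally, adding a quartic invariant $U_4(P)$ to $U$ adds $U_4((1-\tau\hs)F)$ to $L_A$ at this order. Since $1-\tau\hs$ is invertible, any quartic term can be matched. Hence \emph{every four-derivative Einstein-Maxwell theory agrees, up to field redefinitions and six-derivative terms, with a theory that has exactly four degrees of freedom at weak fields.}

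This completion is also well posed. Without charges, Eq.~\eqref{eq:Aeq} is solved on a contractible patch by $P=\hs H$ with $H=dB$. At fixed $H_{\mu\nu}$, the term $\sqrt{-g}\,P\cdot F$ is independent of the metric. Moreover, Eq.~\eqref{eq:Peq} can be solved for $A$ precisely when its right-hand side is closed. This condition and the metric equation are the field equations of
\begin{equation}
\frac{M^2}{2}R-\frac{H\cdot H}{4(1+\tau^2)}+U_4(\hs H)+\frac{\gamma}{4}\,\hs H\cdot\cR\,\hs H\,,
\label{eq:dual}
\end{equation}
where we dropped the total derivative $H\cdot\hs H$. Davies and Reall \cite{DR} consider the Einstein-Maxwell theory supplemented by Horndeski's term and by any smooth function of the two invariants that vanishes to first order at the origin. They prove that it is strongly hyperbolic in modified harmonic gauge, and hence locally well posed, when the corrections to the principal symbol are small. After rescaling $B$, Eq.~\eqref{eq:dual} is of this form. Local well-posedness at weak coupling therefore extends to the parity-odd case that they left out.

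It remains to show that the theories with ${\rm Im}\,c\neq0$ are not known ones written in other variables. The on-shell amplitude for a graviton and two gauge bosons, all of positive helicity, is proportional to $c_{ab}\,[12]^2[13]^2$ for a suitable orientation. Minimal couplings and functions of $F$ alone do not contribute to it. Since $\hs F\cdot\cW\,\hs F=-F\cdot\cW F$, Horndeski's term gives a real $c$. The same is then true of every member of the disformal class with a Maxwell limit, and of its Yang-Mills version. A local field redefinition that is regular at the vacuum changes tree amplitudes only through its linear action on one-particle states. By Lorentz covariance, this action on the gauge fields is a real matrix, up to gauge transformations. No such redefinition can remove ${\rm Im}\,c$.

A duality rotation is nonlocal in $A$ and does change the phases of the helicity states. This is why \eqref{eq:dual} exists for a neutral photon, but the freedom is lost once there are charges. The minimal amplitudes for emitting a gauge boson of positive helicity are proportional to the generators $t_a$ and ${\rm ad}_a$. They define a bilinear form
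\begin{equation}
k_{ab}=-{\rm tr}(t_at_b)-{\rm tr}({\rm ad}_a\,{\rm ad}_b)\,,
\end{equation}
which transforms in the same way as $c_{ab}$ under any unitary redefinition of these states. The phase of the graviton state is fixed by its own minimal coupling. For a simple group, or for $U(1)$ with a charged scalar, $k$ is nonzero and $c$ is a multiple of it. The phase of this ratio is then observable. In these cases, no transformation that preserves the tree amplitudes, duality included, maps a theory with ${\rm Im}\,c\neq0$ into the disformal class.

\section{Discussion}

We have shown that both the curvature and the geometry of matter can be coupled to the displacement tensor without adding degrees of freedom. The construction contains the theories of Ref.~\cite{GN} as a limit, allows the matter metric to depend on the Riemann tensor, and supplies the missing parity-odd couplings. For a neutral Abelian field it is dual to Horndeski's theory, as in earlier resummations \cite{Yoshida,Cano}. With charges or a non-Abelian group, the absence of ghosts follows instead from the shift \eqref{eq:shift}. Since minimally coupled spinors are allowed, each of the three gauge factors of the Standard Model can be given its own complex Weyl coupling in this way.

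Several questions remain open. The count applies where \eqref{eq:hessian} holds, and we have not studied the strong-field configurations on which this determinant vanishes. We have established well-posedness only for a neutral photon, and the charged and non-Abelian systems require their own analysis of hyperbolicity. Spinors coupled to \eqref{eq:newmetric} with $D\neq0$ are not covered, because their spin connection contains derivatives of $P$. We also do not claim that \eqref{eq:action} is the most general theory with this number of modes.

Finally, the identities \eqref{eq:id1} and \eqref{eq:id2} hold for a field-dependent $\gamma$ and make no use of the spacetime dimension. The coupling can therefore be controlled by an inflaton, so that it acts only in the early universe. It would be interesting to determine its effect on magnetogenesis and on inflationary models with non-Abelian fields.

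\end{document}
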